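\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\B}{\mathrm{Bog}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bose particles in a box: a convergent expansion of the ground state for every particle number, and the divergence of the $1/N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

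\begin{abstract}
We consider $N$ bosons in a periodic box with a mean-field interaction. We expand the ground state in the bare operators and prove that the series converges for every $N\ge2$, at a geometric rate independent of $N$. The potential needs no ultraviolet cutoff and may be singular. The uniform convergence holds if and only if the constant function is a stable minimizer of the Hartree functional. This covers potentials of positive type of any strength, and for them we reach the best possible rate in the mean-field limit. It follows that the $1/N$ expansion around Bogoliubov theory has factorial error bounds, and is exponentially accurate when truncated optimally. The factorial bounds are sharp: for every nonconstant potential of positive type, the $1/N$ expansion of the ground state diverges and is not Borel summable.
\end{abstract}

\noindent\textbf{Summary of contents}
\begin{itemize}
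\item Section \ref{s1} introduces the model, compares our results with earlier work, and fixes the notation.
\item Section \ref{s2} treats the Bogoliubov Hamiltonian for complex values of the coupling constant.
\item Section \ref{s3} defines the expansion and outlines the argument.
\item Section \ref{s4} proves convergence (Theorem \ref{main}) and finds the optimal rate (Theorem \ref{rate}).
\item Section \ref{s5} derives upper and lower bounds for the $1/N$ expansion (Theorems \ref{gevrey} and \ref{sharp}). Three auxiliary lemmas are proved in the Appendix.
\end{itemize}

\section{Mean-field Bose gas in a box}\label{s1}

We study $N\ge2$ spinless bosons on the torus $\Lambda=(\R/L\mathbb Z)^d$, where $d\ge1$ and $L$ are fixed. We give $\Lambda$ the normalized Lebesgue measure. On $L^2_{\rm sym}(\Lambda^N)$ we consider
\begin{equation}\label{H}
H_N(g)=T+gV_N,\qquad T=-\sum_{j=1}^N\Delta_j,\qquad V_N=\frac1N\sum_{i<j}v(x_i-x_j).
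\end{equation}
Here $v(x)=\sum_{p\ne0}v_pe^{ip\cdot x}$, with $p\in\frac{2\pi}L\mathbb Z^d$. The zero Fourier coefficient would only shift the energy and is omitted. The physical coupling is $g=1$. Then \eqref{H} is the Hamiltonian of \cite{Pi3}, where $v_p$ is called $\phi_{\mathbf j}$. Let $\eta=1$ be the state with all particles in the zero mode. We write $E_N$ and $\psi_N$ for the ground state energy and the ground state of $H_N(1)$, with the normalization $\langle\eta,\psi_N\rangle=1$.

Bogoliubov \cite{Bo} predicted that a quadratic Hamiltonian describes the low-energy spectrum for large $N$. Seiringer \cite{Se} proved this for bounded potentials of positive type. Extensions to traps, singular potentials and growing boxes are given in \cite{GS,LNSS,DN}.

Pizzo \cite{Pi1,Pi2,Pi3} constructed $\psi_N$ for large $N$ by a sequence of Feshbach maps. He assumes that only finitely many $v_p$ are nonzero, and that each of these is positive and large compared with $p^2$. For every $\zeta>0$ he obtains a finite sum of products of bare operators, applied to $\eta$, that lies within $\zeta$ of $\psi_N$ once $N>N_\zeta$.

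The most precise results we know are due to Bo\ss mann, Petrat and Seiringer \cite{BPS}; see also \cite{NN}. For trapped bosons with $v$ of positive type and $v^2\le C(1-\Delta)$, they expand the low-lying eigenstates to all orders in $N^{-1/2}$. Their expansion is asymptotic, so it does not give arbitrary precision at fixed $N$. For bounded $v$, their constant at order $n$ is bounded by $C(n+1)^{(n+6)^2}$; see \cite{Bs}. They do not expect this bound to be optimal, and they point out that a related expansion of the dynamics is Borel summable \cite{GV}; see \cite[Remark 3.5]{BPS}.

In this paper we prove the following.
\begin{enumerate}
\item There is an explicit series $\psi_N=\sum_k\Psi_{N,k}$ whose $k$-th term is built from $\eta$ with at most $k$ factors $V_N$ and $T^{-1}$. It satisfies $\|\Psi_{N,k}\|\le C\theta^k$ for all $N\ge2$, with $C$ and $\theta<1$ independent of $N$. The only hypothesis, beyond Definition \ref{adm}, is Hartree stability, and this hypothesis is also necessary.
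\item For $v$ of positive type put $\epsilon=\min_{v_p>0}p^2/v_p$. For orders $k\le cN$, the rate can be taken arbitrarily close to $\theta_*=1+\epsilon-\sqrt{\epsilon^2+2\epsilon}$. No expansion in the bare operators has a better rate.
\item The error of the $1/N$ expansion at order $n$ is at most $C^{n+1}\sqrt{n!}\,N^{-n/2}$ for the state and $C^{n+1}n!\,N^{-n}$ for the energy. Optimal truncation gives an error $O(e^{-cN})$.
\item For every $v\ne0$ of positive type, the factor $\sqrt{n!}$ is sharp and the series for the state is not Borel summable. The factor $n!$ for the energy is sharp in the Lieb--Liniger gas, at almost every coupling.
\end{enumerate}

Our constants depend on $L$ and $v$, and we make no claim about the thermodynamic limit. Unlike \cite{BPS}, we treat only the ground state in a box. We do not decide whether the series for the \emph{energy} is Borel summable.

We use the excitation space and the localization in the number of excitations from \cite{LNSS}. Resummation by a conformal map is a classical device. The Lieb--Liniger coefficient needed in item 4 was found by Brunet and Derrida \cite{BD}. The main new step is that $\psi_N$ extends holomorphically in $g$, with bounds uniform in $N$.

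\begin{definition}\label{adm}
For a real distribution $v$ on $\Lambda$ put
\[
\|v\|_*=\sup\Big\{\Big|\int v|f|^2\Big|:\ f\in C^\infty(\Lambda),\ \|f\|^2+\|\nabla f\|^2\le1\Big\}.
\]
We call $v$ \emph{admissible} if it is a $\|\cdot\|_*$-limit of real even trigonometric polynomials with mean zero. It is of \emph{positive type} if $v_p\ge0$ for all $p$.
\end{definition}

All potentials below are admissible. By Sobolev's inequality, the class contains the real even mean-zero elements of $L^{d/2}$ for $d\ge3$, of $L^q$ with $q>1$ for $d=2$, and of $H^{-1}$ for $d=1$. In particular, singularities $|x|^{-s}$ with $s<2$ are allowed in three dimensions, and the contact interaction is allowed in one dimension. Polarization gives $|\int v\bar fh|\le\|v\|_*\|f\|_{H^1}\|h\|_{H^1}$. Taking $h=1$, we obtain
\begin{equation}\label{Hm1}
\sum_{p}v_p^2/p^2\le C\|v\|_*^2 .
\end{equation}

\subsection{The Hamiltonians $H_N$ and $H^{\B}$}

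Let $\cF$ be the Fock space generated by the operators $a_p^*$, $p\ne0$. Let $\cN$ be its number operator and $\Pi_M$ the projection onto $\cN\le M$. By deleting the occupation number of the zero mode, we identify $L^2_{\rm sym}(\Lambda^N)$ with $\Pi_N\cF$. Then $\eta$ is the vacuum and $T=\sum p^2a_p^*a_p$. The operator $T$ has compact resolvent, and $T\ge\Delta_0\cN$ with $\Delta_0=(2\pi/L)^2$. With all momenta nonzero, put
\begin{align*}
K_1&=\sum v_pa_p^*a_p,&K_2&=\tfrac12\sum v_pa_p^*a_{-p}^*,\\
K_3&=\sum v_pa_p^*a_{q-p}^*a_q,&K_4&=\tfrac12\sum v_pa_{q+p}^*a_{q'-p}^*a_qa_{q'}.
\end{align*}
For $\tau\in\C$ let $S_j=\sqrt{1-\tau^2(\cN+j)}$ and
\begin{equation}\label{Vtau}
V(\tau)=K_1(1-\tau^2\cN)+K_2S_0S_1+S_0S_1K_2^*+\tau(K_3S_0+S_0K_3^*)+\tau^2K_4 .
\end{equation}
We use the truncations $V_{\tau,M}=\Pi_MV(\tau)\Pi_M$ with $|\tau|^2M\le1$. They are holomorphic in $\tau$. Separating the zero mode in \eqref{H} gives
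\[
V_N=V_{\tau,N}\quad\text{for }\tau=N^{-1/2},
\]
and in this way we regard $V_N$ as acting on all of $\cF$. The Bogoliubov Hamiltonian is
\[
H^{\B}(g)=T+gV(0),\qquad V(0)=K_1+K_2+K_2^* .
\]

Let $\cH^\pm$ be the spaces with norms $\|\xi\|_\pm=\|(T+1)^{\pm1/2}\xi\|$. We view the operators above as forms, that is, as maps from $\cH^+$ to $\cH^-$, with operator norm $\|\cdot\|_{+-}$. Lemma \ref{forms} gives
\begin{equation}\label{bounds}
\|V_{\tau,M}\|_{+-}\le C_0\|v\|_*,\qquad \|V_{\tau,M}-V_{0,M}\|_{+-}\le C_0\|v\|_*|\tau|\sqrt M,
\end{equation}
where $C_0$ depends only on $\Lambda$. This has two consequences. First, $V_{\tau,M}\to V(0)$ strongly as $M\to\infty$, uniformly in $|\tau|^2M\le1$; it suffices to test on vectors with bounded $\cN$. Second, for fixed $N$ the form $V_N$ is infinitesimally bounded relative to $T$, because trigonometric polynomials give bounded operators.

For smooth $u$ with $\|u\|=1$ put $Q(u)=\frac12\sum_pv_p\big|\int|u|^2e^{-ip\cdot x}\big|^2$. Then
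\begin{equation}\label{trial}
\langle u^{\otimes N},H_N(g)u^{\otimes N}\rangle=N\|\nabla u\|^2+g(N-1)Q(u).
\end{equation}
Letting $N\to\infty$ in \eqref{bounds}, we get $|Q(u)|\le C_0\|v\|_*\|\nabla u\|^2$.

\begin{definition}
A real coupling $g$ is \emph{stable} if there is $c>0$ such that $\|\nabla u\|^2+gQ(u)\ge c\|\nabla u\|^2$ for all such $u$. We denote the set of stable couplings by $J$.
\end{definition}

The set $J$ is an open interval containing $0$. If $g\notin\overline J$, then $\|\nabla u\|^2+gQ(u)<0$ for some $u$. If $v$ is of positive type, then $[0,\infty)\subset J$.

\medskip\noindent\textbf{Notation}
\begin{enumerate}
\item $C$ and $c$ denote positive constants. They may depend on $\Lambda$ and $v$, but never on $N$, $M$, $\tau$ or the order of an expansion, unless we say so.
\item $[x^k]f$ is the coefficient of $x^k$ in the power series $f$.
\item Square roots and powers are principal branches.
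\end{enumerate}

\section{The Bogoliubov Hamiltonian at complex coupling}\label{s2}

Put $J^{\B}=\{g\in\R:\ 1+2gv_p/p^2>0\text{ for all }p\}$. This is an open interval, since $v_p/p^2\to0$ by \eqref{Hm1}. Testing stability with $u\propto1+t\cos(p\cdot x)$ and letting $t\to0$ shows that $J\subset J^{\B}$. We define the slit planes
\[
\Omega=(\C\setminus\R)\cup J\ \subset\ \Omega^{\B}=(\C\setminus\R)\cup J^{\B}.
\]
For $g\in\Omega^{\B}$ set
\[
s_p=\sqrt{1+2gv_p/p^2},\qquad\omega_p=p^2s_p,\qquad\alpha_p=\frac{s_p-1}{s_p+1}.
\]
Then $\Re\omega_p>0$ and $|\alpha_p|<1$. Also $|\alpha_p|\le C|v_p|/p^2$, locally uniformly in $g$. By \eqref{Hm1}, the quantities
\[
E^{\B}(g)=-\frac g2\sum_pv_p\alpha_p,\qquad\chi(g)=\exp\Big(-\frac12\sum_p\alpha_pa_p^*a_{-p}^*\Big)\eta
\]
are therefore locally bounded and holomorphic, with values in $\C$ and $\cH^+$. The vector $\chi$ is the tensor product, over the pairs $\{p,-p\}$, of $\sum_n(-\alpha_p)^n|n,n\rangle$.

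For $g\in J^{\B}$ we recall Bogoliubov's diagonalization:
\begin{equation}\label{diag}
H^{\B}(g)=E^{\B}(g)+\sum_p\omega_pb_p^*b_p,\qquad b_p=\nu_p(a_p+\alpha_pa_{-p}^*),\qquad\nu_p=(1-\alpha_p^2)^{-1/2}.
\end{equation}
The $b_p$ obey the canonical commutation relations and annihilate $\chi$. For complex $g$ we need the following substitute.

\begin{lemma}\label{simple}
Let $g\in\Omega^{\B}$. Then $H^{\B}\chi=E^{\B}\chi$. If $\xi\in\cH^+$ and $(H^{\B}-E^{\B})\xi=t\chi$ with $t\in\C$, then $t=0$ and $\xi\in\C\chi$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial in finitely many of the commuting variables $z_p=a_p^*$. On the vector $P\chi$, the operator $a_p$ acts by applying $\partial_p-\alpha_pz_{-p}$ to $P$. We have $gv_p(1+\alpha_p^2)=2(p^2+gv_p)\alpha_p$ and $p^2+gv_p(1-\alpha_p)=\omega_p$. Hence
\[
(H^{\B}-E^{\B})P\chi=(\mathcal LP)\chi,\qquad\mathcal L=\sum_p\omega_pz_p\partial_p+\frac g2\sum_pv_p\partial_p\partial_{-p}.
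\]
The choice $P=1$ gives the first claim. The first sum in $\mathcal L$ multiplies each nonconstant monomial by a number with positive real part, and the second sum lowers the degree. So every polynomial is a constant plus an element of the range of $\mathcal L$.

The vectors $P\chi$ are dense in $\cF$. Indeed, $\sum|\alpha_p|^2<\infty$, so $\chi$ is a multiple of $U\eta$ for a unitary Bogoliubov transformation $U$. The space of vectors $P\chi$ is invariant under all $a_p$ and $a_p^*$, hence under all $Ua_p^*U^*$. It therefore contains the image under $U$ of the occupation number basis.

Let $(\cdot,\cdot)$ be the bilinear pairing for which the occupation number basis is orthonormal. The operator $H^{\B}$ is symmetric for this pairing, and $(\chi,\chi)=\prod_{\{p,-p\}}(1-\alpha_p^2)^{-1}\ne0$. Pairing the equation for $\xi$ with $\chi$ gives $t=0$. After subtracting a multiple of $\chi$ we may assume $(\xi,\chi)=0$. Since also $(\xi,(\mathcal LP)\chi)=0$ for all $P$, we get $(\xi,P\chi)=0$ for all $P$. Thus $\xi=0$.
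\end{proof}

\section{Ground state of $H_N$: Outline of the expansion}\label{s3}

For real $g$, let $E_N(g)$ and $\psi_N(g)$ be the ground state energy and the ground state of $H_N(g)$, with $\langle\eta,\psi_N(g)\rangle=1$. They are well defined and real analytic by Lemma \ref{PF}. The construction has three steps.

\begin{enumerate}
\item We compute the Taylor coefficients of $\psi_N(g)$ and $E_N(g)$ at $g=0$. Let $G$ be the inverse of $T$ on the orthogonal complement of $\eta$, with $G\eta=0$. The eigenvalue equation gives the Rayleigh--Schr\"odinger recursion $\varphi_0=\eta$, $e_0=0$,
\begin{equation}\label{RS}
e_k=\langle\eta,V_N\varphi_{k-1}\rangle,\qquad\varphi_k=G\Big(\sum_{j=1}^{k-1}e_j\varphi_{k-j}-V_N\varphi_{k-1}\Big).
\end{equation}

\item The series $\sum g^k\varphi_k$ need not converge at $g=1$, so we change variables. For $\kappa>0$, $0<\beta\le2$ and $|w|<1$ let
\[
\gamma(w)=\kappa\Big[\Big(\frac{1+w}{1-w}\Big)^\beta-1\Big].
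\]
This maps the disc conformally onto the sector $|\arg(g+\kappa)|<\beta\pi/2$. Let $w_1\in(0,1)$ be the point with $\gamma(w_1)=1$. We expand $\psi_N(\gamma(w))$ and $E_N(\gamma(w))$ in $w$ and put $w=w_1$. The terms are
\begin{equation}\label{terms}
\Psi_{N,k}=w_1^k\sum_{j=0}^k\big([w^k]\gamma^j\big)\,\varphi_j,\qquad\cE_{N,k}=w_1^k\sum_{j=0}^k\big([w^k]\gamma^j\big)\,e_j .
\end{equation}
They involve only $\eta$, $V_N$ and $G$. No knowledge of $E_N$ is needed to compute them.

\item We show that $\psi_N(g)$ extends to any compact subset of $\Omega$ when $N$ is large, with uniform bounds. Cauchy's estimates then control \eqref{terms}.
\end{enumerate}

By induction, $\varphi_k\in\Pi_{2k}\cF$. If we replace $V_N$ by $V_{\tau,M}$ in \eqref{RS} and \eqref{terms}, the terms of order $k$ therefore do not depend on $M$ as long as $M\ge2k$. We call them $\varphi_k(\tau)$, $e_k(\tau)$, $\Psi_k(\tau)$ and $\cE_k(\tau)$. They are holomorphic for $2k|\tau|^2<1$, and
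\begin{equation}\label{same}
\Psi_{N,k}=\Psi_k(N^{-1/2}),\qquad\cE_{N,k}=\cE_k(N^{-1/2})\qquad(N\ge2k).
\end{equation}
Since $(-1)^{\cN}V(\tau)(-1)^{\cN}=V(-\tau)$, the functions $e_k(\tau)$ and $\cE_k(\tau)$ are even.

\section{Rigorous construction of the expansion}\label{s4}

\subsection{Continuation in the coupling constant}

We call a family of forms $W$ \emph{coercive at} $g_0\in\C$ if there are $\sigma\in\C$ with $|\sigma|=1$, and $\mu,c>0$, such that
\begin{equation}\label{coer}
\Re\,\sigma\langle\xi,(T+g_0W)\xi\rangle+\mu\|\xi\|^2\ge c\|\xi\|_+^2
\end{equation}
for all $W$ in the family and all $\xi\in\cH^+$.

\begin{lemma}\label{coercive}
\begin{enumerate}
\item For $g_0\in\Omega^{\B}$ there is $\delta>0$ such that $\{V_{\tau,M}:|\tau|^2M\le\delta\}$ is coercive at $g_0$.
\item For $g_0\in\Omega$ the family $\{V_N:N\ge2\}$ is coercive at $g_0$.
\end{enumerate}
For real $g_0$ one can take $\sigma=1$.
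\end{lemma}

\begin{proof}
By \eqref{bounds}, it is enough to prove part 1 for $\tau=0$. So in both parts we may assume that $W$ is symmetric. If $g_0\notin\R$, choose $\sigma$ with $\Re\sigma>0$ and $\sigma g_0\in i\R$. Then $W$ drops out of \eqref{coer}, and the claim is immediate.

Let $g_0\in J^{\B}$. Choose $c\in(0,1)$ with $g_1=g_0/(1-c)\in J^{\B}$. By \eqref{diag},
\[
H^{\B}(g_0)=cT+(1-c)H^{\B}(g_1)\ge cT-C .
\]
Since $T+g_0V_{0,M}=\Pi_MH^{\B}(g_0)\Pi_M+(1-\Pi_M)T$, part 1 follows.

Let $g_0\in J$, and now choose $c\in(0,1)$ with $g_1=g_0/(1-c)\in J$. We use the validity of Hartree theory \cite[Section 3]{LNR} in the following form. For a bounded real even potential and $a>0$, the ground state energy of $aT+g_1V_N$, divided by $N$, converges to $\inf_{\|u\|=1}\{a\|\nabla u\|^2+g_1Q(u)\}$.

Take a trigonometric polynomial $\tilde v$ as in Definition \ref{adm} with $C_0|g_1|\|v-\tilde v\|_*\le s$. Then $H_N(g_1)\ge(1-s)T+g_1\tilde V_N-s$. For small $s$, stability of $g_1$ gives
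\[
(1-s)\|\nabla u\|^2+g_1\tilde Q(u)\ge(1-2s)\|\nabla u\|^2+g_1Q(u)\ge0 .
\]
Hence $H_N(g_1)\ge-o(N)$, and therefore
\begin{equation}\label{rough}
H_N(g_0)\ge cT-o(N).
\end{equation}

Let $M=\lfloor\delta N\rfloor$, with $\delta$ from part 1. Choose smooth real functions $f,h$ with $f^2+h^2=1$, $f(t)=1$ for $t\le\frac12$, and $f(t)=0$ for $t\ge1$. Write $f_M=f(\cN/M)$ and $h_M=h(\cN/M)$. The form $V_N$ changes $\cN$ by at most $2$, and
\[
1-f(t)f(t')-h(t)h(t')=\tfrac12(f(t)-f(t'))^2+\tfrac12(h(t)-h(t'))^2 .
\]
So Lemma \ref{forms} gives
\[
H_N(g_0)\ge f_MH_N(g_0)f_M+h_MH_N(g_0)h_M-CM^{-2}(T+1).
\]
By part 1, the first term is at least $f_M(c'T-C)f_M$ for some $c'>0$. On the range of $h_M$ we have $T\ge\Delta_0M/2$. By \eqref{rough}, the second term is thus at least $\frac c2h_MTh_M$ for large $N$. This proves \eqref{coer} for large $N$. The finitely many other $N$ are covered by infinitesimal boundedness.
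\end{proof}

\begin{proposition}\label{cont}
\begin{enumerate}
\item Let $K\subset\Omega$ be compact. For $N\ge N_0$ there are functions $E$ and $\psi$, holomorphic near $K$ with values in $\C$ and $\cH^+$, such that $(T+gV_N)\psi(g)=E(g)\psi(g)$ and $\langle\eta,\psi(g)\rangle=1$. As $N\to\infty$, they converge to $E^{\B}$ and $\chi$ uniformly on $K$.
\item Let $K\subset\Omega^{\B}$ be compact. There are $\delta,M_0>0$ such that $T+gV_{\tau,M}$ has an eigenpair $E_{\tau,M}(g)$, $\psi_{\tau,M}(g)$ with the same properties whenever $M\ge M_0$ and $|\tau|^2M\le\delta$. The convergence as $M\to\infty$ is uniform in $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ run through either family. The forms $W$ are uniformly bounded and converge strongly to $V(0)$. Fix $g_0\in K$. By Lemma \ref{coercive} and \eqref{bounds}, inequality \eqref{coer} holds with a smaller $c$ for all $g$ in a closed disc $D$ centred at $g_0$. It also holds for the limit $V(0)$. By the Lax--Milgram theorem, the maps
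\[
B_W(g)=T+gW+\mu\bar\sigma:\ \cH^+\to\cH^-
\]
have uniformly bounded inverses for $g\in D$. Write $B_0$ for the map with $W=V(0)$.

The inclusion $\iota:\cH^+\to\cH^-$ is compact. So $R_W=B_W^{-1}\iota$ and $R_0=B_0^{-1}\iota$ are compact operators on $\cH^+$, holomorphic in $g$. Their difference is
\[
R_W(g)-R_0(g)=-g\,B_W(g)^{-1}\,(W-V(0))\,R_0(g).
\]
The vectors $R_0(g)\xi$ with $g\in D$ and $\|\xi\|_+\le1$ form a precompact set. Hence $R_W\to R_0$ in norm, uniformly on $D$.

A number $z$ is an eigenvalue of $T+gW$ exactly when $(z+\mu\bar\sigma)^{-1}$ is an eigenvalue of $R_W(g)$. By Lemma \ref{simple}, $(E^{\B}(g_0)+\mu\bar\sigma)^{-1}$ is an algebraically simple eigenvalue of $R_0(g_0)$. It is isolated because $R_0(g_0)$ is compact. Surround it by a small circle and shrink $D$. For large $N$ or $M$, the Riesz projection $P_W(g)$ of $R_W(g)$ for this circle has rank one and is holomorphic in $g$. It converges uniformly to the Riesz projection of $R_0(g)$, whose range is $\C\chi(g)$. After shrinking $D$ once more,
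\[
\psi(g)=\frac{P_W(g)\chi(g_0)}{\langle\eta,P_W(g)\chi(g_0)\rangle}
\]
and its eigenvalue have the stated properties on $D$.

Cover $K$ by the interiors of finitely many such discs, and take the smallest $\delta$. On an overlap, both eigenvalues tend uniformly to $E^{\B}(g)$. For large $N$ or $M$ they therefore coincide, because each circle contains only one eigenvalue. The local branches thus fit together.
\end{proof}

We shall apply this with connected sets $K\ni0$. At $g=0$ the branch is then $(0,\eta)$ for large $N$ or $M$, since $0$ is an isolated simple eigenvalue of $T$. Its Taylor coefficients are thus given by \eqref{RS}, with $V_{\tau,M}$ in place of $V_N$ in part 2. In particular, the branch in part 1 continues the ground state $(E_N(g),\psi_N(g))$.

\subsection{Convergence and the optimal rate}

\begin{theorem}\label{main}
For an admissible potential, the following are equivalent.
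\begin{enumerate}
\item[(i)] The coupling $g=1$ is stable.
\item[(ii)] There are $\kappa>0$, $\beta\in(0,2]$, $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{geo}
\|\Psi_{N,k}\|_++|\cE_{N,k}|\le C\theta^k\qquad\text{for all }N\ge2,\ k\ge0 .
\end{equation}
\end{enumerate}
In this case, for every $N\ge2$,
\begin{equation}\label{sum}
\psi_N=\sum_{k=0}^\infty\Psi_{N,k},\qquad E_N=\sum_{k=0}^\infty\cE_{N,k}.
\end{equation}
In particular, \eqref{geo} and \eqref{sum} hold for every admissible potential of positive type.
\end{theorem}

\begin{proof}
Assume (i). Then $[0,1]\subset J$. For small $\rho>0$, the closed $\rho$-neighbourhood $K$ of $[0,1]$ lies in $\Omega$. By Proposition \ref{cont}, $\psi_N(g)$ and $E_N(g)$ are holomorphic near $K$ and uniformly bounded on $K$ for $N\ge N_0$. By Lemma \ref{PF}, we may decrease $\rho$ so that this holds for all $N\ge2$.

Define $r\in(w_1,1)$ by $\gamma(r)=1+\rho/2$. For $|w|\le r$ we have
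\[
|\gamma(w)+\kappa|\le1+\rho/2+\kappa,\qquad|\arg(\gamma(w)+\kappa)|\le\beta\pi/2 .
\]
Thus $\gamma(\{|w|\le r\})\subset K$ if $\kappa$ and $\beta$ are small enough. Cauchy's estimates for $\psi_N\circ\gamma$ and $E_N\circ\gamma$ give \eqref{geo} with $\theta=w_1/r$.

Now assume (ii), and fix $w_2$ with $w_1<w_2<\min\{1,w_1/\theta\}$. The series $\sum_k(w/w_1)^k\cE_{N,k}$ converges for $|w|\le w_2$ and is bounded there uniformly in $N$. It is the Taylor series of $E_N(\gamma(w))$, which is real analytic on $[0,1)$. So the two agree on $[0,w_2]$. The same argument applies to $\psi_N$, and $w=w_1$ gives \eqref{sum}.

It also follows that $E_N(g_2)$ is bounded in $N$, where $g_2=\gamma(w_2)>1$. If $1\notin J$, then $g_2\notin\overline J$, and \eqref{trial} gives $E_N(g_2)\le-cN$ for large $N$. This is a contradiction, so (i) holds.
\end{proof}

Since $\Psi_{N,k}\in\Pi_{2k}\cF$, the theorem implies that the number of excitations decays exponentially. Under other hypotheses this was proved in \cite{MP}.

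\begin{corollary}\label{trunc}
Let $1\in J$, and take $\kappa,\beta,\theta$ as in the proof that (i) implies (ii). There are $\delta,M_0,C>0$ such that
\begin{align}
\|\Psi_k(\tau)\|_++|\cE_k(\tau)|&\le C\theta^k&&\text{for }|\tau|^2(k+1)\le\delta,\label{ctau}\\
\|\psi_N-\psi_{\tau,M}(1)\|_++|E_N-E_{\tau,M}(1)|&\le C\theta^{M/2}&&\text{for }\tau=N^{-1/2},\ M_0\le M\le\delta N.\label{close}
\end{align}
\end{corollary}

\begin{proof}
Apply part 2 of Proposition \ref{cont} to the same set $K$. Then \eqref{geo} and \eqref{sum} also hold for $V_{\tau,M}$, with the same $\theta$. Taking $M=\max\{2k,M_0\}$ and decreasing $\delta$ gives \eqref{ctau}. For $\tau=N^{-1/2}$, the two series agree in all orders $k\le M/2$ by \eqref{same}. This gives \eqref{close}.
\end{proof}

Let now $v\ne0$ be of positive type, and put
\[
\epsilon=\min_{v_p>0}\frac{p^2}{v_p},\qquad\theta_*=1+\epsilon-\sqrt{\epsilon^2+2\epsilon}=\max_p\alpha_p\big|_{g=1}.
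\]
Then $\Omega^{\B}=\C\setminus(-\infty,-\epsilon/2]$. For $\beta=2$ and $\kappa=\epsilon/2$, the function $\gamma(w)=2\epsilon w/(1-w)^2$ maps the disc onto $\Omega^{\B}$, and $w_1=\theta_*$. In this case \eqref{terms} reads
\begin{equation}\label{koebe}
\Psi_{N,0}=\eta,\qquad\Psi_{N,k}=\theta_*^k\sum_{j=1}^k\binom{k+j-1}{2j-1}(2\epsilon)^j\varphi_j\quad(k\ge1).
\end{equation}

\begin{theorem}\label{rate}
Let $v\ne0$ be of positive type.
\begin{enumerate}
\item For every $\theta\in(\theta_*,1)$ there are $C,c>0$ such that the terms \eqref{koebe} satisfy
\begin{equation}\label{opt}
\Big\|\psi_N-\sum_{k=0}^n\Psi_{N,k}\Big\|_+\le C\theta^n\qquad\text{for all }N\ge2,\ n\le cN.
\end{equation}
\item For every $n$ and all vectors $\xi_N\in\Pi_{2n}\cF$,
\[
\liminf_{N\to\infty}\|\psi_N-\xi_N\|\ge\theta_*^{n+1}.
\]
\item Take instead $\beta=2$ and $\kappa=-\inf J\in(0,\epsilon/2]$. For every $\theta\in(w_1,1)$, the inequality in \eqref{opt} holds for all $n$, provided $N\ge N_0(\theta)$.
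\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply part 2 of Proposition \ref{cont} to $K=\gamma(\{|w|\le\theta_*/\theta\})$. Take $\tau=N^{-1/2}$ and $M=\lfloor\delta N\rfloor$, with $\delta$ small and $N\ge N_0$. Cauchy's estimates and \eqref{same} give \eqref{opt} for $2n\le M$, with $\psi_{\tau,M}(1)$ in place of $\psi_N$. By \eqref{close}, these two vectors differ by at most $Ce^{-c'N}$. This is at most $C\theta^n$ when $n\le cN$ and $c$ is small. Finally, choose $c<1/N_0$, so that only $n=0$ occurs for $N<N_0$.

2. We have $\psi_N\to\chi(1)$. Choose $p$ with $\alpha_p=\theta_*$. Consider the basis vector with $n+1$ particles in each of the modes $\pm p$ and no others. It is orthogonal to $\xi_N$, and the component of $\chi(1)$ along it is $(-\theta_*)^{n+1}$.

3. Here $\gamma$ maps the disc onto $\Omega$. Apply part 1 of Proposition \ref{cont} to $\gamma(\{|w|\le w_1/\theta\})$, and use Cauchy's estimates.
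\end{proof}

\begin{remark}
Suppose that a vector is obtained from $\eta$ by applying at most $n$ two-body operators and any number of operators that conserve $\cN$. Then it lies in $\Pi_{2n}\cF$. So part 2 applies to every expansion in the bare operators, including that of \cite{Pi3}. For small $\epsilon$ we have $1/\theta_*=1+\sqrt{2\epsilon}+O(\epsilon)$. The corresponding quantity in \cite{Pi1}, for a three-mode Bogoliubov Hamiltonian, is $1+\sqrt\epsilon+o(\sqrt\epsilon)$.
\end{remark}

\section{The expansion in powers of $N^{-1/2}$}\label{s5}

\subsection{Factorial upper bounds}

\begin{theorem}\label{gevrey}
Let $1\in J$. There are vectors $\chi_\ell\in\cH^+$, numbers $\sE_\ell$ and a constant $C$, all independent of $N$, such that for all $N\ge2$ and $n\ge0$
\begin{align}
\Big\|\psi_N-\sum_{\ell<n}N^{-\ell/2}\chi_\ell\Big\|_+&\le C^{n+1}\sqrt{n!}\,N^{-n/2},\label{gstate}\\
\Big|E_N-\sum_{\ell<n}N^{-\ell}\,\sE_\ell\Big|&\le C^{n+1}n!\,N^{-n}.\label{genergy}
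\end{align}
Here $\chi_0=\chi(1)$ and $\sE_0=E^{\B}(1)$. For $n=\lfloor cN\rfloor$ with $c$ small, both errors are $O(e^{-cN})$.
\end{theorem}

\begin{proof}
We use the parameters of Corollary \ref{trunc} and define
\[
\chi_\ell=\sum_k[\tau^\ell]\Psi_k(\tau),\qquad\sE_\ell=\sum_k[\tau^{2\ell}]\cE_k(\tau).
\]
These sums converge, because \eqref{ctau} and Cauchy's estimates give
\begin{equation}\label{coef}
\big\|[\tau^\ell]\Psi_k\big\|_++\big|[\tau^\ell]\cE_k\big|\le C\theta^k\Big(\frac{k+1}\delta\Big)^{\ell/2}.
\end{equation}
Fix $N$ and $k$, and put $x=\sqrt{(k+1)/(\delta N)}$. We claim that
\begin{equation}\label{rem}
\Big\|\Psi_{N,k}-\sum_{\ell<n}N^{-\ell/2}[\tau^\ell]\Psi_k\Big\|_+\le3C\theta^k(2x)^n .
\end{equation}
If $x\le\frac12$, then by \eqref{same} the left side is the tail of a Taylor series. By \eqref{coef}, it is at most $2C\theta^kx^n$. If $x>\frac12$, we estimate each term separately by \eqref{geo} and \eqref{coef}. This gives $C\theta^k(1+\sum_{\ell<n}x^\ell)$, and \eqref{rem} follows again.

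For $a>0$ we have $(k+1)^n\le n!\,a^{-n}e^{a(k+1)}$. Taking $a$ small, we get $\sum_k\theta^k(k+1)^{n/2}\le C^{n+1}\sqrt{n!}$. Summing \eqref{rem} over $k$ proves \eqref{gstate}. The same argument, with $2n$ in place of $n$, proves \eqref{genergy}, since $\cE_k$ is even. Proposition \ref{cont} identifies the leading terms. The last claim follows from $n!\le n^n$.
\end{proof}

We record two facts about the coefficients. First, $\cN^m\chi_\ell\in\cH^+$ for all $m$, by \eqref{coef} and $\Psi_k\in\Pi_{2k}\cF$. Second, write $T+V(\tau)=\sum_j\tau^jH_j$ and put $\sE_{j/2}=0$ for odd $j$. Insert \eqref{gstate} and \eqref{genergy} into the eigenvalue equation, in each sector of fixed $\cN$. This gives
\begin{equation}\label{hier}
\sum_{j=0}^\ell(H_j-\sE_{j/2})\chi_{\ell-j}=0\qquad(\ell\ge0).
\end{equation}

\subsection{Divergence and failure of Borel summability}

We call $\sum_\ell N^{-\ell/2}\chi_\ell$ \emph{Borel summable} if, for some $R>0$, there is a holomorphic function $X:\{\Re z>R\}\to\cH^+$ such that
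\begin{equation}\label{borel}
\Big\|X(z)-\sum_{\ell<n}z^{-\ell/2}\chi_\ell\Big\|_+\le C^{n+1}\sqrt{n!}\,|z|^{-n/2}\qquad\text{for all }n\text{ and }z.
\end{equation}
Such an $X$ exists if the even and odd parts are Borel summable in $1/N$ in the sense of Nevanlinna and Sokal \cite{So}. We do not require that $X(N)=\psi_N$.

\begin{theorem}\label{sharp}
Let $v\ne0$ be of positive type.
\begin{enumerate}
\item There is $c>0$ such that $\|\chi_\ell\|\ge c^\ell\sqrt{\ell!}$ for all $\ell$.
\item The series $\sum_\ell N^{-\ell/2}\chi_\ell$ is not Borel summable.
\item Let $d=1$, $L=1$ and $v_p=g$ for all $p\ne0$, which is the Lieb--Liniger gas. For almost every $g>0$,
\[
\limsup_{n\to\infty}\big(|\sE_n|/n!\big)^{1/n}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In parts 1 and 2 we take the quantities of Section \ref{s2} at $g=1$, and we fix $p$ with $v_p>0$. Then $0\le\alpha_q<1$ for all $q$, and $\alpha_p>0$.

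\smallskip
\emph{Part 1.} The operators $b_q$ preserve the spaces $\{\xi:\cN^m\xi\in\cH^\pm\text{ for all }m\}$, and we compute on these spaces. By \eqref{Vtau}, $H_j$ has degree at most $j+2$ in the creation and annihilation operators. So any iterated commutator of $H_j$ with more than $j+2$ of the $b_q$ vanishes.

Let $B=b_{q_1}\cdots b_{q_n}$. Applying $B$ to \eqref{hier} and using \eqref{diag}, we get
\begin{equation}\label{Bh}
\Big(H_0-\sE_0+\sum_{i}\omega_{q_i}\Big)B\chi_\ell=-\sum_{j=1}^\ell B(H_j-\sE_{j/2})\chi_{\ell-j}.
\end{equation}
For $n\ge1$, the operator on the left is strictly positive.

We claim that $B\chi_\ell=0$ when $n>3\ell$. This is true for $\ell=0$. Assume it for all lower orders, and commute the factors of $B$ through $H_j$ in \eqref{Bh}. In a nonzero term, at most $j+2$ factors enter the commutator and at most $3(\ell-j)$ factors reach $\chi_{\ell-j}$. Hence $n\le3\ell-2j+2\le3\ell$, which proves the claim. The same count shows that, for $n=3\ell$, only $j=1$ and triple commutators contribute.

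Take $B_\ell=(b_p^2b_{-2p})^\ell$. By momentum conservation, the only triple commutator that can be nonzero is the number $t=[b_p,[b_p,[b_{-2p},H_1]]]$. It occurs $\ell\binom{2\ell}2$ times. With $\varpi=2\omega_p+\omega_{2p}$, equation \eqref{Bh} becomes
\[
(H_0-\sE_0+\ell\varpi)B_\ell\chi_\ell=-\ell\binom{2\ell}2\,t\,B_{\ell-1}\chi_{\ell-1}.
\]
By induction, $B_\ell\chi_\ell=(2\ell)!\,(-t/2\varpi)^\ell\chi_0$. Since $\|B_\ell^*\chi_0\|=\sqrt{(2\ell)!\,\ell!}\,\|\chi_0\|$ and $\|\chi_0\|\ge1$, we obtain
\[
\|\chi_\ell\|\ge\Big(\frac{|t|}{2\varpi}\Big)^\ell\sqrt{\frac{(2\ell)!}{\ell!}}\ge\Big(\frac{|t|}{2\varpi}\Big)^\ell\sqrt{\ell!}\,.
\]
It remains to compute $t$. The operator $H_1=K_3+K_3^*$ is the normal ordered form of $\sum v_q(a_q^*+a_{-q})a_{q'-q}^*a_{q'}$. Also $[b_q,a_q^*]=\nu_q$ and $[b_q,a_{-q}]=-\nu_q\alpha_q$. Therefore
\[
t=-2\nu_p^2\nu_{2p}\big[v_p(1-\alpha_p)(\alpha_p+\alpha_{2p})+v_{2p}(1-\alpha_{2p})\alpha_p\big]<0 .
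\]

\smallskip
\emph{Part 2.} Suppose that $X$ satisfies \eqref{borel}. Fix an even integer $m>R+3$. Let $\xi$ be the basis vector with $m/2$ particles in each of the modes $\pm p$ and no others. For $\Re z>m+3$ and $\tau=z^{-1/2}$, put
\[
F(z)=\langle\eta,X\rangle\,\langle\xi,(T+V(\tau))X\rangle-\langle\eta,V(\tau)X\rangle\,\langle\xi,X\rangle .
\]
With $\varrho_j=\sqrt{1-j/z}$, we have $\langle\eta,V(\tau)X\rangle=\varrho_1\langle\eta,K_2^*X\rangle$ and
\begin{align*}
\langle\xi,(T+V(\tau))X\rangle={}&\big\langle\xi,\big(T+(1-\tfrac mz)K_1+\tfrac1zK_4\big)X\big\rangle\\
&+\varrho_{m-2}\varrho_{m-1}\langle\xi,K_2X\rangle+\varrho_m\varrho_{m+1}\langle\xi,K_2^*X\rangle\\
&+z^{-1/2}\big(\varrho_{m-1}\langle\xi,K_3X\rangle+\varrho_m\langle\xi,K_3^*X\rangle\big).
\end{align*}
Estimates of the form \eqref{borel} are preserved under sums and products, so $F$ satisfies one. By \eqref{hier}, all its coefficients vanish. Optimizing over $n$ gives $|F(z)|\le Ce^{-c|z|}$, with constants depending on $m$. A holomorphic function on a half-plane with this decay is zero, so $F=0$.

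Now continue $F$ through the upper half-plane to a small circle around $z=m-2$, and go once around this circle. The factor $\varrho_{m-2}$ changes sign, and all other factors return to their values. Hence $\langle\eta,X\rangle\langle\xi,K_2X\rangle$ vanishes identically. Letting $z\to+\infty$ gives $\langle\xi,K_2\chi_0\rangle=0$. But
\[
\langle\xi,K_2\chi_0\rangle=\tfrac m2\,v_p\,(-\alpha_p)^{m/2-1}\ne0,
\]
which is a contradiction.

\smallskip
\emph{Part 3.} Write $\sE_n(g)$ for the coefficients in question. Fix $g_1>0$, and apply Corollary \ref{trunc} to the potential with $v_p=g_1$. Choose $r'$ with $w_1<r'<w_1/\theta$, and set
\[
f_n(w)=\sum_k(w/w_1)^k\,[\tau^{2n}]\cE_k(\tau).
\]
By \eqref{coef}, $f_n$ is holomorphic and bounded by $C^{n+1}n!$ on $|w|\le r'$. For $0<w\le w_1$ we have $f_n(w)=\sE_n(g_1\gamma(w))$. This follows from the proof of Theorem \ref{gevrey}, with the $k$-th term multiplied by $(w/w_1)^k$.

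The map $\gamma$ is invertible near $0$. By \eqref{terms}, the Taylor coefficient of order $n+2$ of $f_n\circ\gamma^{-1}$ is $[\tau^{2n}]e_{n+2}(\tau)$. By Lemma \ref{LL}, its modulus is at least $c^{n+1}n!$. Cauchy's estimates then give
\begin{equation}\label{low}
\max_{D}|f_n|\ge c^{n+1}n!
\end{equation}
on a fixed closed disc $D\subset\{|w|<r'\}$.

Suppose that $(|f_n|/n!)^{1/n}\to0$ on a subset of $(0,w_1)$ of positive measure. By Egorov's theorem, the convergence is uniform on a compact set of positive length. Such a set has positive harmonic measure in the disc $|w|<r'$. The two-constants theorem \cite[Section 4.3]{Ra} and the upper bound on $f_n$ then give uniform convergence to $0$ on $D$. This contradicts \eqref{low}. So the claim holds for almost every $g\in(0,g_1)$, and $g_1$ was arbitrary.
\end{proof}

\begin{remark}
Parts 1 and 2 do not depend on our normalization of $\psi_N$. Multiplying the series by a scalar series with constant term $1$ changes neither $B_\ell\chi_\ell$ nor the proof that $F=0$. If $v\in L^2$, then part 2 also holds with the norm of $\cF$ in \eqref{borel}, because the $K_i$ and $K_i^*$ then map $\xi$ and $\eta$ into $\cF$. The obstruction in part 2 comes from the square roots in \eqref{Vtau}. It does not settle Borel summability for the energy.
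\end{remark}

\section{Appendix}

\begin{lemma}\label{forms}
The estimates \eqref{bounds} hold for $|\tau|^2M\le1$. The first one also holds for each part of $V_{\tau,M}$ that changes $\cN$ by a fixed amount.
\end{lemma}

\begin{proof}
It suffices to treat trigonometric polynomials; the general case is defined by taking limits. By \eqref{Hm1} we have $|v_p|\le C\|v\|_*p^2$, so $\|K_1\|_{+-}\le C\|v\|_*$. Also
\[
|\langle\xi,K_2\zeta\rangle|\le\frac12\sum_p|v_p|\,\|a_p\xi\|\,\|(\cN+1)^{1/2}\zeta\|\le\frac12\Big(\sum_p\frac{v_p^2}{p^2}\Big)^{1/2}\|T^{1/2}\xi\|\,\|(\cN+1)^{1/2}\zeta\|,
\]
so $\|K_2\|_{+-}\le C\|v\|_*$.

Let $\zeta$ be a vector with $\cN=m\ge1$, viewed as a symmetric function on $\Lambda^m$. Its $H^1$ norm in the variable $x_1$ is at most $Cm^{-1/2}\|\zeta\|_+$. For $\xi$ with $\cN=m+1$ and $\xi'$ with $\cN=m$, we have
\begin{align*}
\langle\xi,K_3\zeta\rangle&=m\sqrt{m+1}\int_{\Lambda^{m+1}}\bar\xi\;v(x_1-x_{m+1})\,\zeta(x_1,\dots,x_m),\\
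\langle\xi',K_4\zeta\rangle&=\binom m2\int_{\Lambda^m}\bar\xi'\,v(x_1-x_2)\,\zeta .
\end{align*}
Apply the bound $|\int v\bar fh|\le\|v\|_*\|f\|_{H^1}\|h\|_{H^1}$ in $x_1$, and the Cauchy--Schwarz inequality in the other variables. On the sector $\cN=m$, the norms of $K_3$ and $K_4$ are then at most $C\|v\|_*\sqrt m$ and $C\|v\|_*m$. Both vanish on the vacuum.

The sectors are orthogonal in $\cH^\pm$. So the norm of an operator that changes $\cN$ by a fixed amount is the supremum of its norms on the sectors. The lemma now follows from \eqref{Vtau} and the inequality $|\sqrt{1-z}-1|\le|z|$ for $|z|\le1$.
\end{proof}

\begin{lemma}\label{PF}
For $N\ge2$ and $g\in\R$, the ground state of $H_N(g)$ is simple and can be chosen positive almost everywhere. For fixed $N$, the functions $E_N(g)$ and $\psi_N(g)\in\cH^+$ extend holomorphically to a neighbourhood of $\R$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $N$ and $g$. The resolvent is compact, so a ground state exists. For real symmetric functions $f,h\in H^1(\Lambda^N)$ we have
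\[
\langle|f|,V_N|f|\rangle=\langle f,V_Nf\rangle,\qquad\langle f,V_Nh\rangle=\langle1,V_N(fh)\rangle\quad\text{if }fh\in H^1 .
\]
These identities are clear for bounded $v$, and they pass to the limit by \eqref{bounds}.

Let $u\ge0$ be a ground state and let $s>0$. Test the eigenvalue equation with $(u+s)^{-1}$. With $Y=\|\nabla\log(u+s)\|$, this gives
\[
Y^2=g\Big\langle1,V_N\frac u{u+s}\Big\rangle-E_N(g)\int\frac u{u+s}\le C(1+Y),
\]
because $|\nabla\frac u{u+s}|\le|\nabla\log(u+s)|$. So $Y$ is bounded as $s\to0$. By Poincar\'e's inequality, the variance of $\log(u+s)$ is bounded too. Since $u\ne0$, this forces $u>0$ almost everywhere.

If $f$ is a real ground state, then so is $|f|$. Each of $|f|\pm f$ is then zero or a nonnegative ground state. Hence $f$ has a strict sign, and two real ground states cannot be orthogonal. This proves simplicity, and it shows that $\langle\eta,f\rangle\ne0$. Since $V_N$ is infinitesimally form bounded, analyticity follows from the perturbation theory of simple eigenvalues \cite[Section VII.4]{Ka}.
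\end{proof}

The last lemma extracts one coefficient from the Bethe ansatz. The integral equation and the resulting series are due to Brunet and Derrida \cite{BD}. We include a derivation in our notation.

\begin{lemma}\label{LL}
Let $d=1$, $L=1$ and $v_p=g_1>0$ for all $p\ne0$. With $\zeta$ the Riemann zeta function,
\[
[\tau^{2n}]\,e_{n+2}(\tau)=-g_1^{n+2}\,\frac{(n+1)!\,\zeta(2n+2)}{2^{n+1}(2\pi)^{2n+2}}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $g_1=1$. In this proof $c=g/(2N)$ is the Lieb--Liniger coupling. For $c>0$ we have $E_N(g)=E-g(N-1)/2$, where $E$ is the ground state energy of $T+2c\sum_{i<j}\delta(x_i-x_j)$. By \cite{LL,YY}, $E=\sum k_j^2$, where $k_1<\dots<k_N$ is the unique solution of
\[
k_j=2\sum_{l\ne j}\arctan\frac c{k_j-k_l}.
\]
The set $\{k_j\}$ is symmetric about $0$. In the variables $y_j=k_j/\sqrt c$, these equations are analytic at $c=0$. There they become the equations for the minimum of $\frac12\sum y_j^2-2\sum_{j<l}\log(y_l-y_j)$, whose Hessian is positive definite. By the implicit function theorem, the $y_j$ are analytic at $c=0$.

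Put
\[
P(z)=\prod_j(z-ik_j),\qquad A(z)=\frac{P(z+c/2)}{P(z-c/2)},\qquad f(u)=\frac1{2\pi i}\oint e^{uz}A(z)\,dz,
\]
where the contour is a large circle. The symmetry of the $k_j$ gives $A(z)A(-z)=1$. The transform $A\mapsto f$ turns products of functions vanishing at infinity into convolutions, so
\[
f(u)-f(-u)=\int_0^uf(s)f(s-u)\,ds .
\]
The Bethe equations say that $\big(e^{z/2}P(z+c)+e^{-z/2}P(z-c)\big)/P(z)$ is entire. Integrating it against $e^{uz}$ gives $f(\frac12+u)=e^{cu}f(\frac12-u)$. Expanding $\log A$ at infinity gives
\[
f(0)=Nc,\qquad f''(0)=-cE+\frac{Nc^3}{12}+\frac{(Nc)^3}6 .
\]
Write $f(u)=Nc\,e^{cu^2/2}h(u)$. Then $h(0)=1$ and $h(-u)=h(1+u)$, and therefore
\begin{gather}
h(u)-h(u+1)=Nc\int_0^ue^{-cs(u-s)}h(s)h(s-u)\,ds,\label{BDeq}\\
E=\frac{Nc^2}{12}+\frac{N^3c^2}6-Nc-Nh''(0).\label{BDen}
\end{gather}

The number $f^{(m)}(0)$ is the coefficient of $z^{-m-1}$ in $A$. It is analytic in $c$, and it is $O(c^{1+m/2})$ because $k_j=O(\sqrt c)$. So the Taylor coefficients of $h$ in $c$ are polynomials in $u$. The difference operator in \eqref{BDeq} is a bijection from the polynomials vanishing at $0$ onto all polynomials. Hence \eqref{BDeq} and $h(0)=1$ determine these coefficients recursively, and they are polynomials in $N$ as well.

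Write $h=1+Nc\,h_1+O(N^2)$, as an identity of formal series in $c$. Then
\[
h_1(u)-h_1(u+1)=\int_0^ue^{-cs(u-s)}ds=\sum_{k\ge0}(-c)^k\frac{k!}{(2k+1)!}\,u^{2k+1}.
\]
We solve this with the Bernoulli polynomials, which satisfy $B_{m+1}(u+1)-B_{m+1}(u)=(m+1)u^m$. The result is $h_1''(0)=-\sum_k(-c)^kk!\,B_{2k}/(2k)!$, where $B_{2k}=B_{2k}(0)$.

By \eqref{BDen}, $E=\sum_kc^kp_k(N)$ with polynomials $p_k$, and
\[
[N^2]\,p_{k+1}=(-1)^k\frac{k!\,B_{2k}}{(2k)!}=-\frac{2\,k!\,\zeta(2k)}{(2\pi)^{2k}}\qquad(k\ge1).
\]
For $k\ge2$ we have $e_k(\tau)=(\tau^2/2)^kp_k(\tau^{-2})$ at $\tau=N^{-1/2}$ for all large $N$, and hence identically. So $[\tau^{2n}]e_{n+2}=2^{-n-2}[N^2]p_{n+2}$, which is the claim.
\end{proof}

\begin{thebibliography}{LNSS}\small

\bibitem[Bo]{Bo} N.~N. Bogoliubov, On the theory of superfluidity, J. Phys. (USSR) 11 (1947), 23--32.

\bibitem[Bs]{Bs} L. Bo\ss mann, Low-energy spectrum and dynamics of the weakly interacting Bose gas, J. Math. Phys. 63 (2022), 061102.

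\bibitem[BPS]{BPS} L. Bo\ss mann, S. Petrat, R. Seiringer, Asymptotic expansion of low-energy excitations for weakly interacting bosons, Forum Math. Sigma 9 (2021), e28; arXiv:2006.09825.

\bibitem[BD]{BD} \'E. Brunet, B. Derrida, Ground state energy of a non-integer number of particles with $\delta$ attractive interactions, Physica A 279 (2000), 395--407.

\bibitem[DN]{DN} J. Derezi\'nski, M. Napi\'orkowski, Excitation spectrum of interacting bosons in the mean-field infinite-volume limit, Ann. Henri Poincar\'e 15 (2014), 2409--2439.

\bibitem[GV]{GV} J. Ginibre, G. Velo, The classical field limit of nonrelativistic bosons. I. Borel summability for bounded potentials, Ann. Phys. 128 (1980), 243--285.

\bibitem[GS]{GS} P. Grech, R. Seiringer, The excitation spectrum for weakly interacting bosons in a trap, Comm. Math. Phys. 322 (2013), 559--591.

\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

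\bibitem[LNR]{LNR} M. Lewin, P.~T. Nam, N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, Adv. Math. 254 (2014), 570--621.

\bibitem[LNSS]{LNSS} M. Lewin, P.~T. Nam, S. Serfaty, J.~P. Solovej, Bogoliubov spectrum of interacting Bose gases, Comm. Pure Appl. Math. 68 (2015), 413--471.

\bibitem[LL]{LL} E.~H. Lieb, W. Liniger, Exact analysis of an interacting Bose gas. I, Phys. Rev. 130 (1963), 1605--1616.

\bibitem[MP]{MP} D. Mitrouskas, P. Pickl, Exponential decay of the number of excitations in the weakly interacting Bose gas, arXiv:2307.11062.

\bibitem[NN]{NN} P.~T. Nam, M. Napi\'orkowski, Two-term expansion of the ground state one-body density matrix of a mean-field Bose gas, arXiv:2010.03595.

\bibitem[Pi1]{Pi1} A. Pizzo, Bose particles in a box I. A convergent expansion of the ground state of a three-modes Bogoliubov Hamiltonian, arXiv:1511.07022.

\bibitem[Pi2]{Pi2} A. Pizzo, Bose particles in a box II. A convergent expansion of the ground state of the Bogoliubov Hamiltonian in the mean field limiting regime, arXiv:1511.07025.

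\bibitem[Pi3]{Pi3} A. Pizzo, Bose particles in a box III. A convergent expansion of the ground state of the Hamiltonian in the mean field limiting regime, arXiv:1511.07026.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[Se]{Se} R. Seiringer, The excitation spectrum for weakly interacting bosons, Comm. Math. Phys. 306 (2011), 565--578.

\bibitem[So]{So} A.~D. Sokal, An improvement of Watson's theorem on Borel summability, J. Math. Phys. 21 (1980), 261--263.

\bibitem[YY]{YY} C.~N. Yang, C.~P. Yang, Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction, J. Math. Phys. 10 (1969), 1115--1122.

\end{thebibliography}
\end{document}
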